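\documentclass[11pt, letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{\bf A Dirichlet Principle for the Conformal Fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every non-integer $\gamma>0$, the conformal fractional Laplacian $P_\gamma$ on the boundary of an asymptotically hyperbolic manifold is the Dirichlet-to-Neumann operator of a local minimization problem. We assume only that the compactified metric is smooth beyond order $\max\{1,2\gamma\}$ and that $\gamma$ is not a spectral pole. The metric need not be Einstein or even, and no lower bound is imposed on the spectrum of its Laplacian.
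\end{abstract}

\section{Introduction}

There are two ways of obtaining a fractional Laplacian from an equation in one more variable. On $\R^n$, Caffarelli-Silvestre \cite{CS} realized $(-\Delta)^\gamma$, $\gamma\in(0,1)$, as the Dirichlet-to-Neumann operator of the equation $\operatorname{div}(y^{1-2\gamma}\nabla U)=0$. Their extension minimizes a local energy, and the minimum is a multiple of $\int f(-\Delta)^\gamma f$. In conformal geometry, Graham-Zworski \cite{GZ} used scattering theory on an asymptotically hyperbolic manifold $(X^{n+1},g^+)$ to define conformally covariant operators $P_\gamma$ on its boundary $M$. Chang-Gonz\'alez \cite{CG} identified the two constructions. Their extension theorem covers conformally compact (c.c.) Einstein manifolds and $\gamma\in(0,\frac n2)\setminus\N$, but for $\gamma>1$ the Dirichlet integral of the extension is infinite. On a general compact manifold with boundary their theorem requires $\gamma<1$, and also zero mean curvature if $\gamma>\frac12$. Here we prove an extension theorem, with a Dirichlet principle, that has none of these restrictions.

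Much has been done since \cite{CG}. For $\gamma>1$, R.~Yang \cite{Y} found a higher order extension on $\R^n$, and Case-Chang \cite{CC} carried it over to c.c.\ Einstein manifolds. The corresponding energy inequalities were proved by Case, for $\gamma<2$ on c.c.\ Einstein manifolds \cite{C1} and for all $\gamma$ on the half-space \cite{C2}. The most general result that we know is due to Flynn-Lu-Yang \cite{FLY}, and treats c.c.\ Einstein manifolds for all $\gamma\in(0,\frac n2)\setminus\N$. With the notation
$$D_\mu=-\Delta_{g^+}-\tfrac{n^2}4+\mu^2,\qquad k=[\gamma]+1,$$
these works are built on the operator $D_\gamma D_{\gamma-2}\cdots D_{\gamma-2k+2}$. It is observed in \cite{CC} that the Dirichlet-to-Neumann formula should persist for other metrics. The energy inequalities, however, rely on two hypotheses. The first is that the metric has an even expansion at the boundary. This fails for the singular Yamabe metric of a general compact manifold with boundary, whose scattering theory is developed in \cite{CMY,JO}. The second is a lower bound for the spectrum of $-\Delta_{g^+}$. This bound is necessary for the energies in question \cite{C1}, and it fails on many hyperbolic manifolds.\\

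The paper is arranged as follows. Section 2 fixes the class of metrics and collects what we need on scattering and on weighted Sobolev spaces.

In section 3 we construct the energy. We shift the parameter in steps of one, and set
$$L=D_\gamma D_{\gamma-1}\cdots D_{\gamma-k+1}.$$
If $\rho$ is a defining function, $U$ is smooth up to the boundary and $u=\rho^{n/2-\gamma}U$, then $Lu$ is square integrable, whatever the parity of the metric. The energy $\cE(U)$ is the finite part of the divergent integral $\int u\,Lu$. The main analytic point, proposition \ref{prop-local}, is that $\cE$ can be rewritten as a convergent local integral, bounded on the ordinary Sobolev space of order $k$ with weight $\rho^{2k-1-2\gamma}$.

In section 4 we solve the Dirichlet problem for $L$ and prove, in theorem \ref{thm-identity}, that
$$\cE(U)=\sum_{j=0}^{k-1}c_j\int_M B_jU\;P_{\gamma-j}B_jU+\int_X w\,Lw .$$
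Here the $c_j$ are explicit positive constants, $B_j$ is a conformally covariant boundary operator of order $j$, and $w$ is the difference between $u$ and the solution with the same boundary data. This gives a necessary and sufficient spectral condition for the Dirichlet principle for $\cE$. Section 5 specializes to hyperbolic space, where we obtain a family of sharp trace inequalities.

In section 6 we remove the spectral condition. Our main result, theorem \ref{thm-main}, says that whenever $\frac{n^2}4-\gamma^2$ is not an eigenvalue there is $\eta\in C_c^\infty(X)$ such that
$$c_0\int_M fP_\gamma f=\min_{U|_M=f}\Big\{\cE(U)+\int_X\eta^2(D_\gamma u)^2\Big\}.$$
No other boundary condition is imposed, and the unique minimizer is the extension of Chang-Gonz\'alez. The functional involves $\max\{k,2\}$ derivatives, and we show that this number cannot be lowered in general.\\

Several ingredients come from earlier work. Up to powers of $\rho$, $L$ is a power of the Laplace-Robin operator of Gover-Waldron \cite{GW}, and boundary values of such powers, like our $B_j$, appear in Gover-Peterson \cite{GP} and Juhl-\O rsted \cite{JO}. The idea of splitting a solution of a product of operators $D_\mu$ into solutions of the factors is from \cite{CC,C2,FLY}, and renormalized energies were used in \cite{GZ,Y,CC}. When $\gamma<1$ or $\gamma$ is a half-integer, $L$ coincides with the operator of those papers, so for Einstein metrics and such $\gamma$ theorem \ref{thm-identity} is essentially contained in \cite{C1,FLY}.

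We do not treat integer $\gamma$, for which $P_\gamma$ is a differential operator. Our regularity hypothesis includes every c.c.\ Einstein metric and every singular Yamabe metric in the whole range $\gamma\in(0,\frac n2)\setminus\N$, and every smoothly compactified metric for all non-integer $\gamma$. It excludes metrics with a logarithmic term of order at most $2\gamma$, and we leave that case open.

\section{Background}

Fix $\gamma\in(0,\infty)\setminus\N$ and put
$$k=[\gamma]+1,\qquad b=2k-1-2\gamma\in(-1,1),\qquad \mu_j=\gamma-j\quad(0\le j<k).$$
Let $\bar X$ be a compact connected manifold of dimension $n+1\geq2$, with interior $X$, boundary $M$ and smooth defining function $\rho$. We write $\cA^\tau$ for the smooth functions on $X$ that are $O(\rho^\tau)$ and remain so under any number of smooth vector fields tangent to $M$. Throughout, $g^+$ is a metric on $X$ such that $\bar g=\rho^2g^+$ extends to a metric on $\bar X$ with $|d\rho|_{\bar g}=1$ on $M$, and
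\begin{equation}\label{reg}
\text{the components of $\bar g$ lie in }\ \cS:=C^\infty(\bar X)+\cA^\nu,\qquad \nu>\max\{1,2\gamma\}.
\end{equation}
Note that $\nu>k$. For a c.c.\ Einstein metric with smooth conformal infinity one may take any $\nu<n$, and any $\nu$ if $n$ is odd \cite{CDLS}. For the singular Yamabe metric of a smooth compact manifold with boundary one may take any $\nu<n+1$ \cite{ACF,CMY}.

Let $\hat g=\bar g|_{TM}$. We use a collar $M\times[0,\delta)$ with coordinates $(x,\rho)$ and with $\partial_\rho$ orthogonal to $M$ along $M$, and we set $\theta=\rho\partial_\rho$. Then
\begin{equation}\label{lap}
\Delta_{g^+}=\theta^2-n\theta+\rho^2\hat g^{pq}\partial_p\partial_q+\sum_{r+|\alpha|\le2}a_{r\alpha}\,\rho^{|\alpha|}\partial_x^\alpha\theta^r,\qquad a_{r\alpha}\in\cS,\quad a_{r\alpha}|_M=0.
\end{equation}
We denote by $(\cdot,\cdot)$ and $\ip{\cdot,\cdot}$ the $L^2$ pairings of $(X,g^+)$ and $(M,\hat g)$, and by $H^i(X)$ the Sobolev spaces of $g^+$. Since $g^+$ has bounded geometry, the norm of $H^i(X)$ is equivalent to $\|(1-\Delta_{g^+})^{i/2}w\|_{L^2}$. Also, $\cA^\tau\subset H^\infty(X)$ for $\tau>\frac n2$. The spectrum of $-\Delta_{g^+}$ below $\frac{n^2}4$ is discrete \cite{Ma,Lee}. We call $\mu>0$ \emph{regular} if $\frac{n^2}4-\mu^2$ is not an eigenvalue. In that case $D_\mu$ has a bounded inverse $G_\mu$ on $L^2$.

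The next lemma is standard when $\bar g$ is smooth \cite{MM,GZ}. We prove it under \eqref{reg}.

\begin{lemma}\label{lemma-reg}
Let $\mu>0$, $0<\epsilon<1$, $w\in L^2$ and $D_\mu w\in\cA^{n/2+\mu+\epsilon}$. Then there is $h\in C^\infty(M)$ such that $w-\rho^{n/2+\mu}h\in\cA^{n/2+\mu+\epsilon}$ near $M$.
\end{lemma}

\begin{proof}
Elliptic regularity gives $w\in H^\infty(X)$. Choose $\tau\in(\frac n2,\frac n2+\mu)$ with $\tau+1\ge\frac n2+\mu+\epsilon$. By \eqref{lap}, $D_\mu\rho^\tau\ge c\rho^\tau$ in a thin collar. Hence the quadratic form of $D_\mu$ is positive there, and the comparison principle holds for $H^1$ functions. Comparison with a multiple of $\rho^\tau$, followed by Schauder estimates on unit balls, shows that $w$ and all its covariant derivatives are $O(\rho^\tau)$.

Let $Z$ be a smooth vector field tangent to $M$, with flow $\phi_t$. By \eqref{reg}, $\phi_t^*g^+-g^+=O(t)$ in $C^1(g^+)$. So $w_t=(w\circ\phi_t-w)/t$ belongs to $H^1$, and $|D_\mu w_t|\le C\rho^\tau$ uniformly in $t$. The same comparison gives $Zw=O(\rho^\tau)$, and Schauder estimates control its covariant derivatives. The commutator of $Z$ with a polynomial in $\theta,\rho\partial_x$ having coefficients in $\cA^0$ is again such a polynomial. We may therefore iterate, and we obtain $w\in\cA^\tau$.

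Now \eqref{lap} gives $(\mu^2-(\theta-\frac n2)^2)w\in\cA^{n/2+\mu+\epsilon}$. We integrate this equation in $\rho$, and note that the homogeneous solution $\rho^{n/2-\mu}$ cannot occur.
\end{proof}

Let $\mu<\min\{k,\nu/2\}$ be a positive non-integer. By \eqref{lap}, for $f\in C^\infty(M)$ the expansion of $\rho^{\mu-n/2}D_\mu(\rho^{n/2-\mu+l}f)$ starts with $l(2\mu-l)\rho^lf$. The coefficient of $\rho^{l+i}$, $i<\nu$, is a differential operator of order at most $i$ applied to $f$. Solving recursively, we find operators $T_{\mu,l}$ of order at most $l$, with $T_{\mu,0}=1$, such that
\begin{equation}\label{Phi}
\Phi_\mu f:=\chi(\rho)\,\rho^{n/2-\mu}\sum_{0\le l<\mu}\rho^l\,T_{\mu,l}f\quad\text{satisfies}\quad D_\mu\Phi_\mu f\in\cA^{n/2-\mu+[\mu]+1}.
\end{equation}
Here $\chi$ is a cutoff supported in the collar and equal to one near $M$. The $T_{\mu,l}$ are analytic for $\mu>l$. For regular $\mu$, the solution of $D_\mu u=0$ with Dirichlet data $f$ is
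$$\cP_\mu f=\Phi_\mu f-G_\mu D_\mu\Phi_\mu f.$$
If $2\mu\notin\N$, the recursion can be continued up to $l=[2\mu]$, and lemma \ref{lemma-reg} gives
\begin{equation}\label{expansion}
\cP_\mu f=\rho^{n/2-\mu}F+\rho^{n/2+\mu}h\mod\cA^{n/2+\mu+\epsilon},\qquad F\in C^\infty(\bar X),\quad F|_M=f.
\end{equation}
The conformal fractional Laplacian of \cite{GZ,CG} is
$$P_\mu f=d_\mu h,\qquad d_\mu=2^{2\mu}\frac{\Gamma(\mu)}{\Gamma(-\mu)}.$$
It depends only on $g^+$ and $\hat g$.

For $Y\in\cS$ and $2\mu\notin\N$, the finite part $\fp\int\rho^{-1-2\mu}Y\,dv_{\bar g}$ is the constant term in the expansion of the integral over $\{\rho>\epsilon\}$. It is also the value at $z=0$ of the analytic continuation of $\int\rho^{z-1-2\mu}Y\,dv_{\bar g}$. It follows that finite parts are unchanged if another defining function is used to truncate the integral, and that they can be integrated by parts without boundary terms. Green's formula on $\{\rho>\epsilon\}$ and \eqref{expansion} give $\fp\int\cP_\mu f\,D_\mu\Phi_\mu f'\,dv_{g^+}=-2\mu\ip{h,f'}$. In other words,
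\begin{equation}\label{green}
\ip{P_\mu f,f'}=\Sigma_\mu(f,f')+\frac{d_\mu}{2\mu}\big(G_\mu D_\mu\Phi_\mu f,\,D_\mu\Phi_\mu f'\big),
\end{equation}
where
$$\Sigma_\mu(f,f')=-\frac{d_\mu}{2\mu}\fp\int_X\Phi_\mu f\;D_\mu\Phi_\mu f'\,dv_{g^+}.$$
The symmetric form $\Sigma_\mu$ makes sense whether or not $\mu$ is regular.

At a half-integer $\mu$, the family $\Sigma$ has at most a simple pole. The residue is the integral over $M$ of a Taylor coefficient of the integrand, so it equals $\ip{R_\mu f,f'}$ for a differential operator $R_\mu$. This operator vanishes for Einstein metrics when $\mu<\frac n2$ \cite{GZ}, but not in general \cite{CMY}. \emph{At half-integers we let $\Sigma_\mu$ and $P_\mu$ denote the constant terms of the Laurent expansions.} Then \eqref{green} still holds, and $P_\mu$ has its usual meaning if $R_\mu=0$.\\

Finally, let $\cH$ be the space of functions on $X$ whose derivatives of order at most $k$, in smooth coordinates on $\bar X$, belong to $L^2(\rho^bdv_{\bar g})$. We write $\|\cdot\|$ for its norm, $\|\cdot\|_0$ for the norm of $L^2(\rho^bdv_{\bar g})$, and $\cH_0$ for the closure of $C_c^\infty(X)$ in $\cH$. Functions $U,V,W$ will always be related to $u,v,w$ by
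$$u=\rho^{n/2-\gamma}U.$$
We use three classical facts, valid because $-1<b<1$; see \cite[\S\S2.9, 3.2, 3.6]{T}. The last two follow from Hardy's inequality and Rellich's theorem.
\begin{enumerate}
\item[(S1)] $C^\infty(\bar X)$ is dense in $\cH$. The trace map $U\mapsto(\partial_\rho^jU|_M)_{j<k}$ is bounded from $\cH$ to $\prod_jH^{\mu_j}(M)$ and has kernel $\cH_0$. It has a bounded right inverse that takes smooth data to smooth functions.
\item[(S2)] $W\mapsto w$ is an isomorphism from $\cH_0$ onto $H^k(X)$.
\item[(S3)] For $|\beta|<k$ and $e>-1$, the map $\partial^\beta:\cH\to L^2(\rho^edv_{\bar g})$ is compact.
\end{enumerate}
A bounded bilinear form $K$ on $\cH$ is \emph{of lower order} if for every $\epsilon>0$ there is $C_\epsilon$ with $|K(U,U)|\le\epsilon\|U\|^2+C_\epsilon\|U\|_0^2$. Compact forms are of lower order. By (S3) and the Cauchy-Schwarz inequality, an integral $\int a\,\partial^\beta U\partial^{\beta'}V\,dv_{\bar g}$ with $|\beta|,|\beta'|\le k$ and $|a|\le C\rho^e$ is of lower order if either
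\begin{equation}\label{lower}
|\beta|,|\beta'|<k\ \text{ and }\ e>-1,\qquad\text{or}\qquad|\beta|+|\beta'|<2k\ \text{ and }\ e>\tfrac{b-1}2.
\end{equation}

\section{The energy of an extension}

We set
$$L=\prod_{i=0}^{k-1}D_{\mu_i},\qquad L_j=\prod_{i\ne j}D_{\mu_i},\qquad\pi_j=\prod_{i\ne j}(\mu_i^2-\mu_j^2).$$
Since $\mu_i^2-\mu_j^2=(j-i)(2\gamma-i-j)$ and $d_{\mu_j}$ has sign $(-1)^{k-j}$, we have
\begin{equation}\label{cj}
c_j:=-\frac{2\mu_j\pi_j}{d_{\mu_j}}=\frac{j!\,(k-1-j)!}{|d_{\gamma-j}|}\,\frac{\Gamma(2\gamma-j+1)}{\Gamma(2\gamma-j-k+1)}>0.
\end{equation}
Let $\cN=\rho^{n/2-\gamma}(\cS\cap\cA^k)$. This space is preserved by $\Delta_{g^+}$, and it lies in $H^\infty(X)$ because $k>\gamma$.

\begin{lemma}\label{lemma-B}
For $U\in C^\infty(\bar X)$ there are unique functions $B_jU\in C^\infty(M)$ such that
\begin{equation}\label{decomp}
u-\sum_{j=0}^{k-1}\Phi_{\mu_j}B_jU\in\cN.
\end{equation}
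Each $B_j$ is a differential operator of order $j$, and $B_0U=U|_M$. Moreover,
\begin{equation}\label{LN}
Lu\in\cN,\qquad L_ju-\pi_j\Phi_{\mu_j}B_jU\in\cN.
\end{equation}
Property {\rm(S1)} holds with $(B_0,\dots,B_{k-1})$ in place of the trace map.
\end{lemma}

\begin{proof}
The function $\rho^{\gamma-n/2}\Phi_{\mu_j}f$ is smooth and vanishes to order $j$. For $j\le i<k$, its $i$-th Taylor coefficient is $T_{\mu_j,i-j}f$. Thus \eqref{decomp} is a triangular system, and its solution has the form
$$B_jU=\tfrac1{j!}\partial_\rho^jU|_M+\sum_{i<j}Q_{ji}\,\partial_\rho^iU|_M,$$
with $Q_{ji}$ tangential of order at most $j-i$. This proves the assertions about $B_j$. By \eqref{Phi}, $D_{\mu_j}\Phi_{\mu_j}f\in\cN$. Hence $D_{\mu_i}\Phi_{\mu_j}f=(\mu_i^2-\mu_j^2)\Phi_{\mu_j}f$ modulo $\cN$, and \eqref{LN} follows.
\end{proof}

The last computation also gives the closed formula
$$B_jU=\prod_{i<j}(\mu_i^2-\mu_j^2)^{-1}\cdot\Big(\rho^{\mu_j-n/2}\,D_{\mu_{j-1}}\cdots D_{\mu_0}u\Big)\Big|_M .$$
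In particular $B_j$ is conformally covariant: if $\rho$ is replaced by $e^\omega\rho$ and $u$ is kept fixed, then $B_jU$ is multiplied by $e^{(\mu_j-n/2)\omega}$.

For $2\gamma\notin\N$ and $U,V\in C^\infty(\bar X)$, we define
$$\cE(U,V)=\fp\int_Xu\,Lv\,dv_{g^+},\qquad\cE(U)=\cE(U,U).$$
This form is symmetric. It depends only on $g^+,u,v$, so it is conformally invariant. Write $f_j=B_jU$ and $f_j'=B_jV$, let $w\in\cN$ be the difference in \eqref{decomp}, and let $v_j=L_jv-\pi_j\Phi_{\mu_j}f'_j\in\cN$. In the term of $\cE(U,V)$ containing $\Phi_{\mu_j}f_j$, we write $L=D_{\mu_j}L_j$ and integrate by parts. The result is
\begin{equation}\label{star}
\cE(U,V)=\sum_jc_j\,\Sigma_{\mu_j}(f_j,f_j')+\sum_j\big(D_{\mu_j}\Phi_{\mu_j}f_j,\,v_j\big)+(w,Lv).
\end{equation}

Now keep $U,V$ fixed and let $\gamma$ tend to the half-integer $\gamma_*=k-\frac12$. The $c_j$, the $B_j$ and the convergent integrals in \eqref{star} are continuous in $\gamma$. So we may define the energy at $\gamma_*$ by subtracting a local counterterm:
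\begin{equation}\label{half}
\cE_{\gamma_*}(U,V)=\lim_{\gamma\to\gamma_*}\Big[\cE_\gamma(U,V)-\frac1{\gamma-\gamma_*}\sum_jc_j(\gamma)\ip{R_{\gamma_*-j}B_j^\gamma U,\,B^\gamma_jV}\Big].
\end{equation}
With this definition $\cE$ is symmetric and satisfies \eqref{star} for every non-integer $\gamma$. At $\gamma_*$ it is conformally invariant if the residues $R_{\gamma_*-j}$ vanish. Otherwise it depends on the choice of $\rho$, just as the constant term $P_{\gamma_*}$ depends on $\hat g$.

\begin{prop}\label{prop-local}
The form $\cE$ is a finite sum of absolutely convergent integrals $\int a\,\partial^\beta U\partial^{\beta'}V$ with $|\beta|,|\beta'|\le k$, and it extends to a bounded form on $\cH$. If $U,V$ are supported in a boundary chart, then
\begin{equation}\label{normal}
\cE(U,V)=\int\rho^b\sum_{|\beta|=|\beta'|=k}q_{\beta\beta'}\,\partial^\beta U\,\partial^{\beta'}V\,dx\,d\rho+K(U,V),
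\end{equation}
where $K$ is of lower order. The $q_{\beta\beta'}$ are continuous up to the boundary, and $q_{\beta\beta'}(x,0)$ depends only on $\gamma$ and on the matrix $(\hat g_{pq}(x))$.
\end{prop}

\begin{proof}
By a partition of unity we may assume that $U,V$ are supported in one chart. Interior charts only require an ordinary integration by parts, so we take a boundary chart. Write $dv_{\bar g}=J\,dx\,d\rho$ and $\Lambda=J\rho^{\gamma-n/2}L\rho^{n/2-\gamma}$. For $2\gamma\notin\N$,
$$\cE(U,V)=\fp\int\rho^{-1-2\gamma}\,U\,\Lambda V\,dx\,d\rho.$$
By \eqref{lap}, $\Lambda$ is a polynomial of degree $2k$ in $\theta$ and $\rho\partial_x$ with coefficients in $\cS$. We expand these coefficients in $\rho$:
$$\Lambda=\sum_{0\le l-|\alpha|<\nu}\rho^lA_{l\alpha}(x,\theta)\,\partial_x^\alpha+\Lambda'.$$
Here $A_{l\alpha}(x,t)$ is a polynomial in $t$ of degree at most $2k-|\alpha|$, and $\Lambda'$ has coefficients in $\cA^\nu$.

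After integration by parts, $\Lambda'$ contributes terms $\int a\,\partial^\beta U\partial^{\beta'}V$ with $|\beta|,|\beta'|\le k$ and $a=O(\rho^{\nu-1-2\gamma+|\beta|+|\beta'|})$. If $|\beta|=|\beta'|=k$, then $a=O(\rho^{b+\nu})$, and we include the term in $q$. The other terms satisfy \eqref{lower}. It remains to treat the terms $A_{l\alpha}$.

\medskip
\emph{Step 1: zeros of $A_{l\alpha}$.} Put $z=2\gamma-l-t$ and $[t]_j=t(t-1)\cdots(t-j+1)$. Suppose that $l<k$, and let $A_l(t)=\sum_\alpha A_{l\alpha}(x,t)\partial_x^\alpha$. By \eqref{LN}, $\Lambda$ maps smooth functions to functions that are $O(\rho^k)$. Applying it to $\rho^t\phi(x)$, we find that $A_l(t)=0$ for $t=0,\dots,k-l-1$.

Next, $\Lambda$ is formally self-adjoint for the measure $\rho^{-1-2\gamma}dx\,d\rho$. Hence the transpose of $A_l(t)$ is $A_l(z)$, and $A_l(t)$ also vanishes for $z=0,\dots,k-l-1$. These new zeros satisfy $t\ge2\gamma-k+1>k-1$, so they differ from the previous ones. Therefore $A_{l\alpha}$ is divisible by $[z]_{k-l}[t]_{k-l}$.

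The products $[z]_i[t]_j$ with $j\in\{i,i+1\}$ form a basis of the polynomials in $t$. There is one in each degree, its leading coefficient is $\pm1$, and it divides the next one. It follows that, for every $l$, $A_{l\alpha}$ is a linear combination of products $[z]_i[t]_j$ with
\begin{equation}\label{range}
k-l\le i,j\le k,\qquad i+j\le2k-|\alpha|.
\end{equation}
We have $[\theta]_j=\rho^j\partial_\rho^j$, and the transpose of $\theta$ for the measure $\rho^{l-1-2\gamma}d\rho$ is $2\gamma-l-\theta$. So a term $a(x)[z]_i[t]_j$ of $A_{l\alpha}$ contributes to $\cE(U,V)$ the quantity
\begin{equation}\label{term}
\fp\int\rho^{\,b+l+i+j-2k}\,a(x)\,\partial_\rho^iU\;\partial_x^\alpha\partial_\rho^jV\,dx\,d\rho.
\end{equation}

\emph{Step 2: raising the power of $\rho$.} We use the identity
\begin{equation}\label{raise}
(2\gamma-l-i-j)\,[z]_i[t]_j=[z]_{i+1}[t]_j+[z]_i[t]_{j+1}.
\end{equation}
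If $l+i+j<2k$, then \eqref{range} forces $i,j<k$. Since $|\alpha|\le l$, both products on the right then satisfy \eqref{range} again. The factor on the left is positive when $l+i+j\le2k-2$. So we may arrange that $l+i+j\ge2k-1$ in every term, with coefficients $a$ that are smooth in $x$ and analytic in $\gamma$. When $l+i+j=2k-1$, the factor equals $-b$.

Assume that $b\neq0$. We apply \eqref{raise} once more, after which every power of $\rho$ in \eqref{term} is at least $b$. By \eqref{range}, we can move tangential derivatives onto $U$ so that neither function carries more than $k$ derivatives. Terms with fewer than $2k$ derivatives in total satisfy \eqref{lower}. In the remaining terms $i+j+|\alpha|=2k$, and the weight is $\rho^{b+l-|\alpha|}$. Thus only the $A_{l\alpha}$ with $l=|\alpha|$ contribute to $q(x,0)$. By \eqref{lap}, these are the same as for the hyperbolic metric $\rho^{-2}(d\rho^2+\hat g(x))$ with $x$ frozen. This proves the proposition for $b\ne0$.

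\medskip
\emph{Step 3: the half-integer case.} For $b$ near zero, a term \eqref{term} with $l+i+j=2k-1$ equals
$$-\frac1b\int\rho^b\,a\,\partial_\rho Y\,dx\,d\rho,\qquad Y=\partial_\rho^iU\;\partial_x^\alpha\partial_\rho^jV.$$
Its polar part at $b=0$ is $b^{-1}\int_MaY\,dx$, and its constant term is $-\int(a\log\rho+\partial_ba)\,\partial_\rho Y$. In both expressions the coefficients are evaluated at $b=0$.

We claim that $a=0$ at $b=0$ if $l=|\alpha|$. For the frozen metric, with $\Delta$ the flat Laplacian in $(x,\rho)$, we have
$$\rho^{\mu-n/2-1}D_\mu\rho^{n/2-\mu}=-\rho\Delta+(2\mu-1)\partial_\rho.$$
Also, $(-\Delta)^{k-1}\big(-\rho\Delta+(2k-2)\partial_\rho\big)=\rho(-\Delta)^k$. By induction on $k$, the frozen operator at $\gamma=k-\frac12$ is $J\rho^{2k}(-\Delta)^k$. Hence $A_{l\alpha}$ is a multiple of $[t]_{2k-l}$ when $l=|\alpha|$. Evaluate its expansion at $(z,t)=(i,j)$, which is allowed because $i+j=2\gamma-l$. The polynomial $[t]_{2k-l}$ vanishes there, and so does every product in the expansion except $[z]_i[t]_j$. This proves the claim.

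The logarithmic terms therefore carry at most $2k-1$ derivatives, and they satisfy \eqref{lower}. The terms with $\partial_ba$ are treated as in step 2. So the constant term of $\cE_\gamma$ at $\gamma_*$ has the form \eqref{normal}.

It remains to consider the counterterm in \eqref{half}. By the claim, the residue of $\cE_\gamma$ is a boundary integral with at most $2k-2$ derivatives in total. By \eqref{star}, it equals $\sum_jc_j\ip{R_{\mu_j}B_jU,B_jV}$. Taking $u=\Phi_{\mu_j}f$ and $v=\Phi_{\mu_j}f'$, we see that $R_{\mu_j}$ has order at most $2(k-1-j)$. The constant term of the counterterm can thus be written as a boundary integral with at most $k-1$ derivatives on each of $U$ and $V$. The fundamental theorem of calculus in $\rho$ turns it into interior integrals that satisfy \eqref{lower}.
\end{proof}

By density and (S2), we now have
\begin{equation}\label{onH0}
\cE(W,V)=(w,Lv)\qquad\text{for }W\in\cH_0,\ V\in\cH.
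\end{equation}
Here $Lv\in H^{-k}(X)$ in general, and $Lv\in\cN$ if $V$ is smooth.

\section{The extension problem on asymptotically hyperbolic manifolds}

We first show that the Poisson solutions have finite energy, and that their Neumann data are given by the scattering operators.

\begin{lemma}\label{lemma-key}
Suppose that $\mu_j$ is regular for some $j$. Let $f\in C^\infty(M)$ and $u=\cP_{\mu_j}f$. Then $U\in\cH$, $Lu=0$, $B_iU=\delta_{ij}f$, and
\begin{equation}\label{DtN}
\cE(U,V)=c_j\ip{P_{\mu_j}f,B_jV}\qquad\text{for all }V\in\cH.
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript $\mu_j$. We have $u=\Phi f+w$ with $w=-GD\Phi f\in H^\infty(X)$, so the first assertions follow from (S2) and lemma \ref{lemma-B}. Let $V$ be smooth and $f'=B_jV$. By \eqref{star} and \eqref{onH0},
$$\cE(U,V)=c_j\Sigma(f,f')+(D\Phi f,v_j)+(w,Lv).$$
Now $Lv=Dv_j+\pi_jD\Phi f'$, and $(w,Dv_j)=(Dw,v_j)=-(D\Phi f,v_j)$. Therefore
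$$\cE(U,V)=c_j\Sigma(f,f')-\pi_j(GD\Phi f,D\Phi f').$$
By \eqref{cj} and \eqref{green}, this is \eqref{DtN}. Choosing $V$ by means of the right inverse in lemma \ref{lemma-B}, we get
\begin{equation}\label{Pbound}
\|P_{\mu_j}f\|_{H^{-\mu_j}}\le C\|U\|.
\end{equation}
Hence \eqref{DtN} extends to all $V\in\cH$ by density.
\end{proof}

Write $L=p(-\Delta_{g^+})$, where
$$p(\lambda)=\prod_{j=0}^{k-1}\Big(\lambda-\frac{n^2}4+(\gamma-j)^2\Big).$$

\begin{thm}\label{thm-identity}
Let $\gamma\in(0,\infty)\setminus\N$, assume \eqref{reg}, and suppose that $\gamma,\gamma-1,\dots,\gamma-k+1$ are regular.
\begin{enumerate}
\item For any $f_j\in H^{\gamma-j}(M)$, the problem
$$Lu^*=0\ \text{ in }X,\qquad B_jU^*=f_j\ \text{ on }M\quad(0\le j<k)$$
has a unique solution $U^*\in\cH$. It depends continuously on the data, and $u^*=\sum_j\cP_{\gamma-j}f_j$ if the data are smooth. Its Dirichlet-to-Neumann operator is diagonal:
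\begin{equation}\label{diag}
\cE(U^*,V)=\sum_jc_j\ip{P_{\gamma-j}f_j,B_jV}\qquad\text{for all }V\in\cH.
\end{equation}
\item Let $U\in\cH$, let $U^*$ be the solution with data $B_jU$, and let $w=u-u^*\in H^k(X)$. Then
\begin{equation}\label{identity}
\cE(U)=\sum_jc_j\ip{P_{\gamma-j}B_jU,B_jU}+(Lw,w).
\end{equation}
\item The inequality
\begin{equation}\label{ineq}
\cE(U)\ge\sum_jc_j\ip{P_{\gamma-j}B_jU,B_jU}
\end{equation}
holds for all $U\in\cH$ if and only if $-\Delta_{g^+}$ has no eigenvalue $\lambda$ with $p(\lambda)<0$. In that case equality holds exactly when $Lu=0$. Otherwise $\cE$ is unbounded below for every choice of boundary data.
\end{enumerate}
\end{thm}

\begin{proof}
The roots of $p$ lie outside the spectrum, so $|p(\lambda)|\ge c(1+\lambda)^k$ on the spectrum. Hence $L:H^k(X)\to H^{-k}(X)$ is an isomorphism. Take $V\in\cH$ with $B_jV=f_j$, depending linearly and continuously on the data. By \eqref{onH0} and proposition \ref{prop-local}, $\|Lv\|_{H^{-k}}\le C\|V\|$. By (S2), $u^*=v-L^{-1}(Lv)$ is then the unique solution, and it depends continuously on the data.

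For smooth data, lemma \ref{lemma-key} identifies the solution and gives \eqref{diag}. By \eqref{Pbound}, $P_{\mu_j}$ is bounded from $H^{\mu_j}$ to $H^{-\mu_j}$, so \eqref{diag} holds for all data.

In the second part, $W=U-U^*\in\cH_0$, so $\cE(U^*,W)=0$. Then \eqref{identity} follows from \eqref{diag} and \eqref{onH0}.

For the third part, note that $w$ ranges over all of $H^k(X)$ when the boundary data are fixed. Since $p>0$ on $[\frac{n^2}4,\infty)$, the spectral theorem leaves two possibilities. Either $(Lw,w)\geq c\|w\|_{H^k}^2$ for all $w$, or $(Lw,w)<0$ for some eigenfunction $w$ and all its nonzero multiples.
\end{proof}

\begin{remark}
Let $\gamma\in(0,1)$, $\gamma\ne\frac12$. Then
$$\cE(U)=\int_X\rho^b|\nabla U|^2dv_{\bar g}+\fp\int_XE(\rho)U^2dv_{\bar g},$$
where $E(\rho)=\rho^{-n/2-1-\gamma}D_\gamma\rho^{n/2-\gamma}=O(\rho^{b-1})$ is the zeroth order term of \cite{CG}. For $\gamma>\frac12$ the last integral may diverge, and for singular Yamabe metrics this is the mean curvature obstruction of \cite[theorem 5.1]{CG}. Step 2 above removes it by one integration by parts in $\rho$.
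\end{remark}

\section{The extension problem on hyperbolic space}

Let $X$ be the Poincar\'e ball, with $\bar g$ the Euclidean metric. The Laplacian has no eigenvalues, so \eqref{ineq} holds for all non-integer $\gamma$. On the spherical harmonics of degree $l$, the operator $P_\mu$ acts as multiplication by
\begin{equation}\label{sphere}
\frac{\Gamma(l+\frac n2+\mu)}{\Gamma(l+\frac n2-\mu)};
\end{equation}
see \cite{Br}. In particular the residues $R_\mu$ vanish. For $\mu<\frac n2$, the sharp Sobolev inequality of Lieb and Beckner \cite{Li,Be} reads
$$\ip{P_\mu f,f}\ge Y_\mu\|f\|^2_{L^{2n/(n-2\mu)}},\qquad Y_\mu=\frac{\Gamma(\frac n2+\mu)}{\Gamma(\frac n2-\mu)}\,|S^n|^{2\mu/n}.$$
Equality holds exactly for the functions $c\,(1-\xi\cdot x)^{\mu-n/2}$ with $|\xi|<1$. Combining this with theorem \ref{thm-identity}, we obtain:

\begin{cor}
Let $\gamma\in(0,\frac n2)\setminus\N$. On the ball, every $U\in\cH$ satisfies
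$$\cE(U)\ge\sum_{j=0}^{k-1}c_j\,Y_{\gamma-j}\,\|B_jU\|^2_{L^{2n/(n-2\gamma+2j)}(S^n)}.$$
Equality holds if and only if $Lu=0$ and each $B_jU$ is an extremal function for $P_{\gamma-j}$.
\end{cor}

\begin{remark}
Let $1<\gamma<2$, and consider the half-space with $\rho=y$. In the notation of proposition \ref{prop-local}, the coefficients of $1$, $-y^2\Delta_x$ and $y^4\Delta_x^2$ in $\Lambda$ are $[z]_2[t]_2$, $2zt+2\gamma-3$ and $1$. By \eqref{raise}, the second one equals $2zt+([z]_2+2zt+[t]_2)/(2\gamma-2)$. By conformal invariance, \eqref{ineq} on the ball becomes
\begin{multline*}
\int_{\R^{n+1}_+}y^{3-2\gamma}\Big(U_{yy}^2+(\Delta_xU)^2+\frac{2\gamma-1}{\gamma-1}|\nabla_xU_y|^2-\frac1{\gamma-1}U_{yy}\Delta_xU\Big)\\
\ge c_0\int_{\R^n}U(-\Delta_x)^\gamma U+c_1\int_{\R^n}U_y(-\Delta_x)^{\gamma-1}U_y
\end{multline*}
for all $U\in C_c^\infty(\overline{\R^{n+1}_+})$. The inequality of \cite{C2} involves instead $(-\Delta_x)^{2-\gamma}$ and the weighted derivative $y^{3-2\gamma}U_y$.
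\end{remark}

The following estimate on the ball will be transplanted to a general manifold.

\begin{lemma}\label{lemma-ball}
On the ball, for every non-integer $\gamma>0$ there are $c,C>0$ such that $\cE(U)\ge c\|U\|^2-C\|U\|_0^2$ for all $U\in\cH$.
\end{lemma}

\begin{proof}
By \eqref{sphere}, $\ip{P_\mu f,f}\ge c\|f\|^2_{H^\mu}-C\|f\|_{L^2}^2$. Moreover, $(Lw,w)\ge c\|w\|^2_{H^k}$. The first part of theorem \ref{thm-identity} and (S2) give
$$\|U\|\le C\Big(\sum_j\|B_jU\|_{H^{\mu_j}}+\|w\|_{H^k}\Big).$$
So \eqref{identity} yields $\cE(U)\ge c\|U\|^2-C\sum_j\|B_jU\|_{L^2}^2$. The last sum is a compact form on $\cH$, and is therefore of lower order.
\end{proof}

\section{The general case}

We return to an arbitrary metric satisfying \eqref{reg}. The energy $\cE$ may now be unbounded below on $\cH_0$, and the operators $P_{\gamma-j}$, $j\geq1$, may be indefinite or undefined. The next two lemmas show that these defects can be corrected by one term supported in the interior.

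\begin{lemma}\label{lemma-garding}
There are $c,C>0$ such that $\cE(U)\ge c\|U\|^2-C\|U\|_0^2$ for all $U\in\cH$.
\end{lemma}

\begin{proof}
Given a point of $M$, choose coordinates $x$ centered there with $\hat g_{pq}(0)=\delta_{pq}$. Do the same at a point of $S^n$, and identify the two boundary charts. By proposition \ref{prop-local}, the coefficients $q_{\beta\beta'}$ of $X$ and of the ball are continuous and agree at the origin. So if $U$ is supported in a small enough neighborhood of the origin, the two energies differ by a small multiple of $\|U\|^2$ plus a form of lower order. Lemma \ref{lemma-ball} then gives the estimate for such $U$. In interior charts it is G\aa rding's inequality for the elliptic operator $L$.

Take a finite partition of unity $\sum\chi_i^2=1$ subordinate to these neighborhoods. By \eqref{normal} and \eqref{lower}, the form $\cE(U)-\sum_i\cE(\chi_iU)$ is of lower order. Since $\|U\|^2\le C\sum_i\|\chi_iU\|^2$, the lemma follows.
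\end{proof}

\begin{lemma}\label{lemma-unique}
Let $\gamma$ be regular. If $V\in\cH$, $V|_M=0$ and $D_\gamma v=0$ in $X$, then $V=0$.
\end{lemma}

\begin{proof}
Since $b<1$, the derivative $\partial_\rho^kV$ is integrable in $\rho$ with values in $L^2(M)$. So $V$ is a $C^{k-1}$ function of $\rho\in[0,\delta)$ with values in $L^2(M)$.

Suppose that $V\notin\cH_0$, and let $\rho^jV_j$ be the first nonzero term in its Taylor expansion. Then $1\le j\le k-1$. As $\epsilon\to0$, the functions $\epsilon^{-j}V(x,\epsilon\rho)$ converge to $\rho^jV_j$ in $L^2_{loc}(M\times(0,\infty))$. By \eqref{lap}, the corresponding rescalings of $\rho^{\gamma-n/2}D_\gamma\rho^{n/2-\gamma}$ converge to $\theta(2\gamma-\theta)$, with coefficients converging locally in $C^\infty$. Passing to the limit in the sense of distributions, we get $j(2\gamma-j)V_j=0$. This is impossible, because $0<j<\gamma$.

Hence $V\in\cH_0$, and $v\in L^2$ by (S2). Since $\gamma$ is regular, $v=0$.
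\end{proof}

For $\eta\in C_c^\infty(X)$ we set
$$\cE_\eta(U)=\cE(U)+\int_X\eta^2(D_\gamma u)^2\,dv_{g^+}.$$
The new term depends only on $g^+$, $\eta$ and $u$, so it is conformally invariant. It is bounded on $\cH$ if $k\ge2$. If $k=1$, we give it the value $+\infty$ when $\eta D_\gamma u\notin L^2$. For smooth $f$, we write $U_f=\rho^{\gamma-n/2}\cP_\gamma f$. This is the solution of the second order extension problem of \cite{CG}.

\begin{thm}\label{thm-main}
Let $\gamma\in(0,\infty)\setminus\N$, let $g^+$ satisfy \eqref{reg}, and suppose that $\frac{n^2}4-\gamma^2$ is not an $L^2$-eigenvalue of $-\Delta_{g^+}$. Then $f\mapsto U_f$ extends to a bounded map from $H^\gamma(M)$ to $\cH$. Moreover, there are $\eta\in C_c^\infty(X)$ and $c>0$ such that, for every $f\in H^\gamma(M)$,
$$c_0\ip{P_\gamma f,f}=\cE_\eta(U_f)=\min\big\{\cE_\eta(U)\;:\;U\in\cH,\ U|_M=f\big\},$$
and every $U\in\cH$ with $U|_M=f$ satisfies
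\begin{equation}\label{stable}
\cE_\eta(U)\ge c_0\ip{P_\gamma f,f}+c\,\|U-U_f\|^2.
\end{equation}
\end{thm}

\begin{proof}
We first find $\eta$ and $c$ such that
\begin{equation}\label{coercive}
\cE_\eta(V)\ge c\|V\|^2\qquad\text{for all }V\in\cH\text{ with }V|_M=0.
\end{equation}
Let $\eta_i\in C_c^\infty(X)$ be equal to $i$ on $\{\rho\ge1/i\}$. If \eqref{coercive} fails for every $\eta_i$, there are $V_i$ with $V_i|_M=0$, $\|V_i\|=1$ and $\cE_{\eta_i}(V_i)\le1/i$. A subsequence converges to some $V$, weakly in $\cH$ and, by (S3), strongly in $\|\cdot\|_0$. We have $V|_M=0$. Lemma \ref{lemma-garding} gives $c\le1/i+C\|V_i\|_0^2$, so $V\ne0$. On the other hand, $\cE(V_i)$ is bounded, hence so is $\int\eta_i^2(D_\gamma v_i)^2$. Therefore $D_\gamma v_i\to0$ in $L^2_{loc}(X)$, and $D_\gamma v=0$. This contradicts lemma \ref{lemma-unique}, and \eqref{coercive} is proved.

Next we use lemma \ref{lemma-key} with $j=0$, which only requires $\gamma$ to be regular. For smooth $f$ it gives
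\begin{equation}\label{orth}
D_\gamma u_f=0,\qquad\cE(U_f,V)=c_0\ip{P_\gamma f,V|_M}\quad\text{for all }V\in\cH.
\end{equation}
We claim that $\|U_f\|\le C\|f\|_{H^\gamma}$. If $k=1$, this is part of theorem \ref{thm-identity}. If $k\ge2$, take $V$ with $V|_M=f$ and $\|V\|\le C\|f\|_{H^\gamma}$. By \eqref{coercive} and \eqref{orth},
$$c\|V-U_f\|^2\le\cE_\eta(V-U_f)=\cE_\eta(V,V-U_f)\le C\|V\|\,\|V-U_f\|,$$
which proves the claim. Together with \eqref{Pbound}, it shows that $U_f$, $P_\gamma f$ and \eqref{orth} extend by continuity to all $f\in H^\gamma(M)$.

Finally, let $U|_M=f$. By \eqref{orth},
$$\cE_\eta(U)=c_0\ip{P_\gamma f,f}+\cE_\eta(U-U_f),$$
and the theorem follows from \eqref{coercive}.
\end{proof}

In particular, the theorem applies to the singular Yamabe metric of any smooth compact manifold with boundary, for every regular non-integer $\gamma<\frac{n+1}2$, with no condition on the second fundamental form. The eigenvalue hypothesis cannot be dropped: it is what makes $\cP_\gamma$ well defined, and an eigenfunction would violate \eqref{coercive}.\\

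We finish by showing that the number $\max\{k,2\}$ of derivatives in $\cE_\eta$ is optimal. Consider a local quadratic energy with at most $k-1$ derivatives, whose coefficients are bounded by an integrable function of $\rho$. Its value on $\chi(\rho)f(x)$ is at most $C\|f\|_{H^{k-1}}^2$. Its minimum therefore cannot be $\ip{P_\gamma f,f}$, since this form has order $2\gamma>2(k-1)$, by lemma \ref{lemma-garding} applied to $U_f$. This settles the case $\gamma>1$.

For $\gamma<1$, observe that every local quadratic energy $\mathcal F$ involving only $U$ and $dU$ satisfies $\mathcal F(|U|)=\mathcal F(U)$. The next result shows that no such energy works in general, whatever its coefficients.

\begin{prop}
Suppose that $\bar g$ is smooth and that the bottom of the spectrum of $-\Delta_{g^+}$ is $\frac{n^2}4-\gamma_1^2$, with $0<\gamma_1<1$. Let $\gamma<\gamma_1$ be close enough to $\gamma_1$. Then $\gamma$ is regular, and there is no functional $\mathcal F$, defined on a class of functions closed under absolute values, such that $\mathcal F(|U|)\le\mathcal F(U)$ and
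$$\ip{P_\gamma f,f}=\inf_{U|_M=f}\mathcal F(U)\qquad\text{for all }f\in C^\infty(M).$$
\end{prop}

\begin{proof}
Fix smooth functions $f_1,f_2\ge0$, not identically zero, with disjoint supports. Since $|f_1-f_2|=f_1+f_2$, the existence of $\mathcal F$ would imply $\ip{P_\gamma f_1,f_2}\le0$.

The bottom of the spectrum is an isolated simple eigenvalue, with a normalized eigenfunction $\phi>0$. Let $s=\frac n2+\gamma_1$. By lemma \ref{lemma-reg}, $\phi=\rho^sh+o(\rho^s)$. The function $\rho^s+\rho^{s+1/2}$ is a subsolution for $D_{\gamma_1}$ near $M$, so $h>0$ by comparison. Green's formula gives
$$(\phi,D_{\gamma_1}\Phi_{\gamma_1}f_i)=-2\gamma_1\ip{h,f_i}<0.$$
As $\gamma\uparrow\gamma_1$, we have $G_\gamma=(\gamma^2-\gamma_1^2)^{-1}(\cdot,\phi)\phi+O(1)$. Also $\Sigma_\gamma(f_1,f_2)=0$, because the supports are disjoint. Since $d_\gamma<0$, formula \eqref{green} shows that $\ip{P_\gamma f_1,f_2}\to+\infty$.
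\end{proof}

The hypothesis of the proposition is met by c.c.\ Einstein manifolds. On a quasi-Fuchsian hyperbolic three-manifold that is not Fuchsian, the limit set has Hausdorff dimension $\delta_0\in(1,2)$ \cite{Bo}, and $\gamma_1=\delta_0-1$ \cite{Su}.

\end{document}
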